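\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\NV}{\mathcal{NV}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{step}{Step}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Stability of chains of Gross-Pitaevskii solitons\\ through a conserved sum of squares}
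\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of B\'ethuel, Gravejat and Smets on the stability in the energy space of ordered chains of solitons of the one-dimensional Gross-Pitaevskii equation. A single conserved sum of squares, built from the Lax pair, replaces the spectral analysis, the modulation of the speeds, the localization and the monotonicity formula.
\end{abstract}

\section{Introduction}

This paper concerns the Gross-Pitaevskii equation on the line,
\begin{equation}
\label{GP}\tag{GP}
i \partial_t \Psi + \partial_x^2 \Psi + \big( 1 - |\Psi|^2 \big) \Psi = 0,
\end{equation}
and its complex-valued solutions whose Ginzburg-Landau energy
$$\cE(\Psi) := \frac12 \int_\R |\partial_x \Psi|^2 + \frac14 \int_\R \big( 1 - |\Psi|^2 \big)^2$$
is finite. Zakharov and Shabat \cite{ZS} found a Lax pair for \eqref{GP} and constructed its multi-solitons. A single soliton with non-zero speed is orbitally stable by a result of Lin \cite{Lin}. B\'ethuel, Gravejat and Smets \cite{BGS} proved that a sum of such solitons is stable in the energy space if the solitons start far apart and in the order of their speeds. They followed the method of Martel, Merle and Tsai \cite{MMT1, MMT2}, and Berthoumieu \cite{Ber} later applied the same scheme to general nonlinearities near the speed of sound. Inverse scattering gives finer information for regular, decaying perturbations \cite{GZ, CJ}. For other integrable equations, multi-solitons have been shown to be stable under rough perturbations by variational methods \cite{KV} and by B\"acklund transformations \cite{KT}.

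Our purpose is to prove the theorem of \cite{BGS} by a shorter route. We attach one auxiliary function to each soliton and let it evolve by the linear flow of the Lax pair. An explicit sum of squares is then exactly conserved, and the solitons are read off from a scalar Riccati equation. We use neither scattering theory nor any information on a spectrum. The only results we quote are the Cauchy theory and Kato's existence theorem for linear evolution equations. The price is that the argument, unlike that of \cite{BGS}, is specific to the cubic nonlinearity.

\subsection{Solitons}

For $0 < |c| < \sqrt2$, the soliton of speed $c$ is the solution $U_c(x - ct)$ with
$$U_c := \frac{\tau_c + i c}{\sqrt2}, \qquad \tau_c(x) := \nu_c \tanh \Big( \frac{\nu_c x}{2} \Big), \qquad \nu_c := \sqrt{2 - c^2}.$$
Write $U_c = \varrho_c e^{i \varphi_c}$, $\eta_c := 1 - \varrho_c^2$ and $v_c := \varphi_c'$. Then $\varrho_c^2 \geq c^2/2$, $\int_\R \eta_c = 2 \nu_c$, and
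\begin{equation}
\label{soliton}
\eta_c = \tau_c' = \frac{\nu_c^2 - \tau_c^2}{2}, \qquad \eta_c' = - \tau_c \eta_c, \qquad (1 - \eta_c) v_c = - \frac{c}{2} \eta_c.
\end{equation}

\subsection{Hydrodynamical variables}
\label{sub:hydro}

In terms of $\eta = 1 - \varrho^2$ and $v = \partial_x \varphi$, equation \eqref{GP} for a non-vanishing $\Psi = \varrho e^{i \varphi}$ becomes
\begin{equation}
\label{HGP}\tag{HGP}
\partial_t \eta = 2 \partial_x \big( (1 - \eta) v \big), \qquad \partial_t v = \partial_x \Big( \eta - v^2 + \frac{\partial_x^2 \varrho}{\varrho} \Big).
\end{equation}
Let $\NV^k$ be the set of real pairs $(\eta, v) \in H^{k + 1}(\R) \times H^k(\R)$ with $\max \eta < 1$. We write $\NV := \NV^0$ and $X := H^1(\R) \times L^2(\R)$. A \emph{lift} of $(\eta, v) \in \NV$ is a function $\Psi = \sqrt{1 - \eta}\, e^{i \varphi}$ with $\varphi' = v$. As in \cite{BGS}, the following result is our starting point.

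\begin{theorem}[{\cite[Theorem 1.2]{Moh}}]
\label{thm:cauchy}
Let $k \geq 0$ be an integer. Each datum in $\NV^k$ gives rise to a unique maximal solution $(\eta, v) \in \cC^0([0, T_{\max}), \NV^k)$ of \eqref{HGP}, and its energy is constant. If $T_{\max}$ is finite, then $\max \eta(t) \to 1$ as $t \to T_{\max}$. For $T < T_{\max}$, the solution depends continuously on the datum in $\cC^0([0, T], \NV^k)$.
\end{theorem}

For $k = 3$, the second equation in \eqref{HGP} provides a phase with $\partial_x \varphi = v$ and $\partial_t \varphi = \eta - v^2 + \partial_x^2 \varrho/\varrho$. The resulting lift $\Psi$ solves \eqref{GP}. It is continuous in time with values in $W^{3, \infty}(\R)$, hence of class $\cC^1$ with values in $W^{1, \infty}(\R)$.

\subsection{Statement of the main result}

We fix once and for all non-zero speeds $\gc = (c_1, \ldots, c_N)$ with
$$- \sqrt2 < c_1 < \cdots < c_N < \sqrt2,$$
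and we set $\nu_j := \nu_{c_j}$ and $\nu := \min_j \nu_j$. For $\ga = (a_1, \ldots, a_N) \in \R^N$, let
$$R_\ga := \sum_{j = 1}^N (\eta_{c_j}, v_{c_j})(\cdot - a_j), \qquad \ell(\ga) := \min_{1 \leq j < N} (a_{j + 1} - a_j),$$
with $\ell(\ga) = + \infty$ if $N = 1$.

\begin{theorem}
\label{thm:main}
There are positive numbers $\alpha^*$, $L^*$ and $A^*$, depending only on $\gc$, with the following property. Let $(\eta^0, v^0) \in \NV$ and $\ga^0 \in \R^N$ satisfy
$$\alpha^0 := \big\| (\eta^0, v^0) - R_{\ga^0} \big\|_X \leq \alpha^* \qquad \text{and} \qquad L^0 := \ell(\ga^0) \geq L^*.$$
Then the solution of \eqref{HGP} with datum $(\eta^0, v^0)$ exists for all $t \geq 0$, and there is $\ga \in \cC^1([0, + \infty), \R^N)$ such that, for all $t \geq 0$,
\begin{equation}
\label{main}
\big\| (\eta(t), v(t)) - R_{\ga(t)} \big\|_X + \sum_{j = 1}^N |a_j'(t) - c_j| \leq A^* \big( \alpha^0 + e^{- \nu L^0/4} \big).
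\end{equation}
\end{theorem}

This is \cite[Theorem 2]{BGS}, with $e^{- \nu L^0/33}$ improved to $e^{- \nu L^0/4}$. As in that paper, all constants depend on $\gc$ only through lower bounds for $\nu$, for the $|c_j|$ and for the gaps $c_{j + 1} - c_j$ (the last of which also bounds $N$).

\subsection{Elements in the proof}

We write $\| \cdot \|$ for the norm of $L^2(\R, \C)$, which we regard as a real Hilbert space with $\langle f, g \rangle := \Re \int_\R f \bar g$. The letters $C$ and $\kappa$ stand for positive constants depending only on $\gc$, and ``small'' means smaller than such a constant. A term $\cO(\delta)$ is bounded pointwise by $C \delta$, and a term $\cO_2(\delta)$ is bounded by $C \delta$ in $L^2(\R)$. Unless otherwise stated, sums run from $1$ to $N$.

Given a lift $\Psi$, we set $q := \Psi/\sqrt2$, so that $\eta = 1 - 2 |q|^2$. We write the Lax operator of Zakharov and Shabat as the real-linear operator
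$$\cL f := i \big( f' + q \bar f \big).$$

The idea is visible on one soliton. If $\Psi = U_c$, then $f = \sqrt{\eta_c}$ satisfies $\cL f = - \frac{c}{2} f$ and
$$q' - \tfrac12 f^2 = 0, \qquad \eta - |f|^2 = 0, \qquad f' + \tfrac12 m f = 0,$$
where $m = \tau_c$ is the primitive of $|f|^2$ with opposite limits at $\pm \infty$. Conversely, the last equation integrates to $m' = \frac12 (m(+\infty)^2 - m^2)$, which forces $m$ to be a hyperbolic tangent. It turns out that the squared defects in these three equations add up to a conserved quantity. For a chain we take one function per soliton, and $m$ becomes a matrix.

\renewcommand{\thesubsubsection}{\Alph{subsubsection}}
\subsubsection{A sum of squares}

For $f = (f_1, \ldots, f_N) \in H^1(\R, \C)^N$, define real symmetric matrices $G$ and $m(x)$ by
$$G_{jk} := \langle f_j, f_k \rangle, \qquad m_{jk}(x) := \frac12 \Big( \int_{- \infty}^x - \int_x^{+ \infty} \Big) \Re (f_j \bar f_k).$$
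Thus $m_{jk}' = \Re (f_j \bar f_k)$ and $m(\pm \infty) = \pm G/2$. We abbreviate $m_j := m_{jj}$, and we set $r_j := f_j' + \frac12 \sum_k m_{jk} f_k$ and
$$\cS(\Psi, f) := \Big\| q' - \frac12 \sum_j f_j^2 \Big\|^2 + \frac14 \Big\| \eta - \sum_j |f_j|^2 \Big\|^2 + \sum_j \| r_j \|^2.$$

\begin{prop}
\label{prop:identity}
For every lift $\Psi$ and every $f \in H^1(\R, \C)^N$,
\begin{equation}
\label{identity}
\cS(\Psi, f) = \cE(\Psi) + \sum_j \Big( \| \cL f_j \|^2 - \frac12 \| f_j \|^2 \Big) + \frac{1}{48} \tr G^3.
\end{equation}
\end{prop}

\begin{remark}
Completing a square with the cumulative mass matrix is a device of Read and Schulz \cite{RS}. They used it, with a different weight, to prove a sharp Lieb-Thirring inequality, extending a scalar argument of Benguria and Loss \cite{BL}. If the $f_j$ are eigenfunctions of $\cL$ with eigenvalues $- c_j/2$ and $\| f_j \|^2 = 2 \nu_j$, then \eqref{identity} reads $\cS = \cE - \frac13 \sum_j \nu_j^3$. It is therefore a form with explicit remainder of an inequality known from the trace formulae \cite{FT, KL}, and contained in the matrix Lieb-Thirring inequality of exponent $3/2$ \cite{LW}. The first two squares reflect the classical representation of multi-solitons by squared eigenfunctions \cite{GGKM}. We shall apply \eqref{identity} to functions that need not be eigenfunctions.
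\end{remark}

\subsubsection{From a chain to an adapted family}

We say that $f$ is \emph{$\eps$-adapted} to $\Psi$ if, with $e_j := \cL f_j + \frac{c_j}{2} f_j$,
$$\cS(\Psi, f) \leq \eps^2, \qquad \| e_j \| \leq \eps \quad \text{and} \quad \| f_j \|^2 = 2 \nu_j \quad \text{for all } j.$$

\begin{prop}
\label{prop:initial}
Let $\Psi$ be a lift of $(\eta, v) \in \NV^3$ and let $\ga \in \R^N$. If $\delta := \| (\eta, v) - R_\ga \|_X + e^{- \nu \ell(\ga)/4}$ is small, there is a family $f \in H^2(\R, \C)^N$ which is $C \delta$-adapted to $\Psi$ and satisfies $m_j = \tau_{c_j}(\cdot - a_j)$ for all $j$.
\end{prop}

\subsubsection{From an adapted family to a chain}

The converse also holds, and the family tells us where the solitons are.

\begin{prop}
\label{prop:rigid}
Let $f$ be $\eps$-adapted to a lift $\Psi$ of $(\eta, v) \in \NV$, with $\eps$ small.
\begin{itemize}
\item[(i)] For each $j$, there is exactly one $a_j \in \R$ such that $m_j$ has mean zero on $I_j := [a_j - 1, a_j + 1]$. Moreover, $\int_{I_j} |f_j|^2 > 0$.
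\item[(ii)] If $\delta := \eps + e^{- \nu \ell(\ga)/4}$ is small for these points, then
$$\big\| (\eta, v) - R_\ga \big\|_X \leq C \delta, \qquad 1 - \eta \geq \kappa, \qquad \int_{I_j} |f_j|^2 \geq \kappa, \qquad \big\| \Im (\bar f_j f_j') \big\| \leq C \delta.$$
\end{itemize}
\end{prop}

\subsubsection{Evolution in time}

The linear flow of the Lax pair preserves every term on the right-hand side of \eqref{identity}. Hence adapted families persist, with no loss in $\eps$.

\begin{prop}
\label{prop:flow}
Let $(\eta, v) \in \cC^0([0, T), \NV^3)$ solve \eqref{HGP}, with lift $\Psi$ as in Subsection \ref{sub:hydro}. Let $f^0 \in H^2(\R, \C)^N$ be $\eps$-adapted to $\Psi(0)$. Then there is $f \in \cC^0([0, T), H^2)^N \cap \cC^1([0, T), L^2)^N$ with $f(0) = f^0$ such that $f(t)$ is $\eps$-adapted to $\Psi(t)$ for all $t \in [0, T)$, and
\begin{equation}
\label{transport}
\partial_t m_j + c_j |f_j|^2 = 2 \Re (\bar f_j e_j) - 2 \Im (\bar f_j f_j').
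\end{equation}
\end{prop}

\subsubsection{Proof of Theorem \ref{thm:main} completed}

Set $\eps := \alpha^0 + e^{- \nu L^0/4}$, which is small for a suitable choice of $\alpha^*$ and $L^*$.

Assume first that $(\eta^0, v^0) \in \NV^3$. Propositions \ref{prop:initial} and \ref{prop:flow} give a family $f(t)$ which is $C \eps$-adapted to $\Psi(t)$ for all $t \in [0, T_{\max})$. Let $a_j(t)$ be the points of Proposition \ref{prop:rigid}(i). Since $\tau_{c_j}$ is odd, $\ga(0) = \ga^0$. The function $(t, a) \mapsto \int_{a - 1}^{a + 1} m_j(x, t) \, dx$ is of class $\cC^1$, and its derivative in $a$ at $a_j(t)$ is $\int_{I_j} |f_j|^2 > 0$. By the implicit function theorem and \eqref{transport}, $a_j$ is of class $\cC^1$ and
$$(a_j' - c_j) \int_{I_j} |f_j|^2 = 2 \int_{I_j} \Big( \Im (\bar f_j f_j') - \Re (\bar f_j e_j) \Big).$$
At any time when $\ell(\ga(t)) \geq L^0 - 1$, Proposition \ref{prop:rigid}(ii) applies with $\delta \leq C \eps$, and we obtain
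\begin{equation}
\label{bounds}
\big\| (\eta(t), v(t)) - R_{\ga(t)} \big\|_X \leq C \eps, \qquad 1 - \eta(t) \geq \kappa, \qquad |a_j'(t) - c_j| \leq C \eps.
\end{equation}
Since $c_{j + 1} > c_j$, each gap $a_{j + 1} - a_j$ has a positive derivative at such a time. By continuity, $\ell(\ga(t)) \geq L^0$ on all of $[0, T_{\max})$. So \eqref{bounds} holds throughout, and $T_{\max} = + \infty$ by Theorem \ref{thm:cauchy}.

For a general datum, take data in $\NV^3$ converging to it in $X$, and keep $\ga^0$ fixed. The corresponding curves $\ga^n$ start at $\ga^0$ and are uniformly Lipschitz, so a subsequence converges locally uniformly on $[0, + \infty)$. The limit $\gb$ satisfies $|\gb(t + s) - \gb(t) - s \gc| \leq C \eps s$ for $s, t \geq 0$. By continuity of the flow, the first two bounds in \eqref{bounds} hold on $[0, T_{\max})$ with $\gb$ in place of $\ga$. Again $T_{\max} = + \infty$. Finally, set
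$$\ga(t) := \int_0^1 \big( \gb(t + s) - s \gc \big) \, ds.$$
This curve is of class $\cC^1$, with $\ga'(t) = \gb(t + 1) - \gb(t) = \gc + \cO(\eps)$ and $\ga(t) = \gb(t) + \cO(\eps)$. The map $\ga \mapsto R_\ga$ is Lipschitz from $\R^N$ to $X$, so \eqref{main} follows. \qed

\subsection{Outline of the paper}

Propositions \ref{prop:identity}, \ref{prop:initial} and \ref{prop:rigid}, in which time plays no role, are proved in Section \ref{sec:static}. Proposition \ref{prop:flow} is proved in Section \ref{sec:dynamic}.

\numberwithin{equation}{section}
\section{Static properties of the sum of squares}
\label{sec:static}

\subsection{The identity}

\begin{proof}[Proof of Proposition \ref{prop:identity}]
We have $|\cL f_j|^2 = |f_j'|^2 + |q|^2 |f_j|^2 + \Re \big( q (\bar f_j^2)' \big)$ and $|q|^2 = (1 - \eta)/2$. An integration by parts gives
\begin{equation}
\label{Lsquare}
\| \cL f_j \|^2 - \frac12 \| f_j \|^2 = \| f_j' \|^2 - \int_\R \Big( \Re (q' \bar f_j^2) + \frac12 \eta |f_j|^2 \Big).
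\end{equation}
Applying $\Re (z^2) + |z|^2 = 2 (\Re z)^2$ to $z = f_j \bar f_k$ and summing, we get
$$\Big| \sum_j f_j^2 \Big|^2 + \Big( \sum_j |f_j|^2 \Big)^2 = 2 \tr \big( (m')^2 \big).$$
Since $\cE(\Psi) = \| q' \|^2 + \frac14 \| \eta \|^2$, the first two terms of $\cS$ therefore add up to
$$\cE(\Psi) - \sum_j \int_\R \Big( \Re (q' \bar f_j^2) + \frac12 \eta |f_j|^2 \Big) + \frac12 \int_\R \tr \big( (m')^2 \big).$$
For the third term, the symmetry of $m$ and the limits $m(\pm \infty) = \pm G/2$ and $m'(\pm \infty) = 0$ yield
\begin{align*}
\sum_j \| r_j \|^2 & = \sum_j \| f_j' \|^2 + \frac12 \int_\R \tr (m m'') + \frac14 \int_\R \tr (m^2 m')\\
& = \sum_j \| f_j' \|^2 - \frac12 \int_\R \tr \big( (m')^2 \big) + \frac{1}{48} \tr G^3.
\end{align*}
Adding these two expressions and using \eqref{Lsquare} gives \eqref{identity}.
\end{proof}

\subsection{Construction of an adapted family}

Given $\ga \in \R^N$, we denote by $\tau_j$, $\eta_j$, $v_j$, $\varrho_j$ and $\varphi_j$ the functions of the soliton $U_{c_j}(\cdot - a_j)$, and we set $s_j := \sqrt{\eta_j}$. By \eqref{soliton},
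\begin{equation}
\label{sj}
s_j' = - \tfrac12 \tau_j s_j, \qquad \eta_j + |\eta_j'| + |v_j| \leq C s_j, \qquad s_j(x) \leq 2 e^{- \nu |x - a_j|/2}.
\end{equation}

\begin{lemma}
\label{lem:sum}
If $\| \eta - \sum_k \eta_k \|_{H^1} + e^{- \nu \ell(\ga)/4} \leq \delta$ and $\delta$ is small, then
$$\kappa \leq 1 - \eta \leq 2, \qquad \| (\eta - \eta_j) s_j \| \leq C \delta, \qquad \| s_j s_k \|_{L^1} + \| s_j s_k \| \leq C \delta \quad (j \neq k).$$
\end{lemma}

\begin{proof}
For $j \neq k$ we have $|x - a_j| + |x - a_k| \geq \ell(\ga)$, so $s_j s_k \leq 4 \delta e^{- \nu |x - a_j|/4}$. This gives the third bound, and then the second. At each point, all the $\eta_k$ but at most one are $\cO(\delta)$, and the remaining one lies in $[0, 1 - c_k^2/2]$. This gives the first bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:initial}]
Write $\Psi = \varrho e^{i \varphi}$ and take
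$$f_j := e^{i (\varphi - \varphi_j)/2} s_j \in H^2(\R, \C).$$
Then $|f_j|^2 = \eta_j$, so $\| f_j \|^2 = 2 \nu_j$, $m_j = \tau_j$ and $\eta - \sum_j |f_j|^2 = \cO_2(\delta)$. By \eqref{sj} and Lemma \ref{lem:sum}, the functions $(\varrho - \varrho_j) s_j$ and $(v - v_j) s_j$ are $\cO_2(\delta)$, and $m_{jk} = \cO(\delta)$ for $j \neq k$. Using $s_j' = - \frac12 \tau_j s_j$ and $\varrho_j e^{i \varphi_j} = (\tau_j + i c_j)/\sqrt2$, we compute
\begin{align*}
r_j & = \frac{i}{2} (v - v_j) f_j + \frac12 \sum_{k \neq j} m_{jk} f_k = \cO_2(\delta),\\
e_j & = \Big( - \frac{v - v_j}{2} + i \, \frac{\varrho - \varrho_j}{\sqrt2} \, e^{i \varphi_j} \Big) f_j = \cO_2(\delta).
\end{align*}
Finally, $U_c' = \eta_c/\sqrt2$ gives $e^{- i \varphi} f_j^2 = e^{- i \varphi_j} \eta_j = \sqrt2 (\varrho_j' + i \varrho_j v_j)$. Hence
\begin{align*}
\sqrt2 \, e^{- i \varphi} \Big( q' - \frac12 \sum_j f_j^2 \Big) & = \varrho' + i \varrho v - \sum_j (\varrho_j' + i \varrho_j v_j)\\
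& = - \frac{\eta' - \sum_j \eta_j'}{2 \varrho} + i \varrho \Big( v - \sum_j v_j \Big) + \sum_j (\varrho - \varrho_j) \Big( \frac{\eta_j'}{2 \varrho \varrho_j} + i v_j \Big).
\end{align*}
Each term is $\cO_2(\delta)$, because $\varrho$ and $\varrho_j$ are bounded above and below.
\end{proof}

\subsection{Recovery of the chain}

We will use the following form of the variation of constants formula.

\begin{lemma}
\label{lem:ode}
Let $a \in \R$ and let $\beta$ be continuous, with $|\beta| \leq \sqrt2$ on $\R$ and $\sign(x - a) \beta(x) \geq \kappa$ for $|x - a| \geq 1$. If $y' + \beta y = g$ on $\R$ and $|x_0 - a| \leq 1$, then
$$\| y \|_{L^p} \leq C \big( |y(x_0)| + \| g \|_{L^p} \big) \qquad (1 \leq p \leq \infty).$$
\end{lemma}

\begin{proof}
For $z$ between $x_0$ and $x$, we have $\exp \big( - \int_z^x \beta \big) \leq C e^{- \kappa |x - z|}$. Therefore
$$|y(x)| \leq C |y(x_0)| e^{- \kappa |x - x_0|} + C \int_\R e^{- \kappa |x - z|} |g(z)| \, dz,$$
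and Young's inequality concludes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Set $n_j := |f_j|^2 = m_j'$. The function $m_j$ is non-decreasing, with limits $\pm \nu_j$ at $\pm \infty$. Recall that $\| e_j \| \leq \eps$, $\| r_j \| \leq \eps$ and $\| f_j \| \leq C$.

\begin{step}
Each $m_j$ almost solves a Riccati equation.
\end{step}

The definition of $\cL$ gives the Wronskian identity $\Re (\bar f_k \cL f_j - \bar f_j \cL f_k) = - \Im (f_j \bar f_k)'$, that is,
$$\frac{c_j - c_k}{2} \, m_{jk}' = \Im (f_j \bar f_k)' + \Re (\bar f_k e_j - \bar f_j e_k).$$
The last term has $L^1$-norm at most $C \eps$. Applying $\frac12 \big( \int_{- \infty}^x - \int_x^{+ \infty} \big)$ and using that the speeds are distinct, we get
\begin{equation}
\label{offdiag}
|m_{jk}| \leq C \big( |f_j| |f_k| + \eps \big) \qquad (j \neq k).
\end{equation}
Next, the definition of $r_j$ gives $\big( n_j + \frac12 \sum_k m_{jk}^2 \big)' = 2 \Re (\bar f_j r_j)$, which also has $L^1$-norm at most $C \eps$. We integrate from $- \infty$, where $n_j \to 0$, $m_j \to - \nu_j$ and $m_{jk} = \cO(\eps)$ for $k \neq j$ by \eqref{offdiag}. This yields
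\begin{equation}
\label{first}
n_j + \frac12 \sum_k m_{jk}^2 = \frac{\nu_j^2}{2} + \cO(\eps).
\end{equation}
In particular $n_j \leq C$, so that $n_j$ is bounded in both $L^1$ and $L^\infty$. By \eqref{offdiag} and \eqref{first},
\begin{equation}
\label{riccati}
m_j' = n_j = \frac{\nu_j^2 - m_j^2}{2} + \cO \Big( \eps + n_j \sum_{k \neq j} n_k \Big).
\end{equation}

\begin{step}
Proof of {\rm (i)} and decay of $n_j$.
\end{step}

The function $a \mapsto \int_{a - 1}^{a + 1} m_j$ is non-decreasing and changes sign. Let $a_j$ be one of its zeros. Then $m_j$ vanishes at some interior point $b$ of $I_j$. At this point \eqref{riccati} gives $\nu_j^2 \leq C (n_j(b) + \eps)$, so $n_j(b) > 0$. The derivative $\int_{I_j} n_j$ of our function at $a_j$ is therefore positive, and the zero is unique. This proves (i).

Set $y := \nu_j - |m_j| \geq 0$, so that $\frac12 \nu_j y \leq \frac12 (\nu_j^2 - m_j^2) \leq \nu_j y$. By \eqref{first}, we have $n_j \leq \nu_j y + C \eps$. Inserting this in the error term of \eqref{riccati}, we find that on $[b, + \infty)$,
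$$y' = - n_j \leq \Big( - \frac{\nu}{2} + C \sum_k n_k \Big) y + C \eps.$$
Since $\int_\R \sum_k n_k \leq C$, Gronwall's lemma gives $y \leq C (e^{- \nu |x - b|/2} + \eps)$ on $[b, + \infty)$. The same argument applies on $(- \infty, b]$. Hence
\begin{equation}
\label{decay}
n_j(x) \leq C \big( e^{- \nu |x - a_j|/2} + \eps \big).
\end{equation}

\begin{step}
If $\delta$ is small, then
\begin{equation}
\label{close}
\bar f_j f_j' + \tfrac12 m_j n_j = \cO_2(\delta), \qquad m_j - \tau_j = \cO(\delta), \qquad n_j - \eta_j = \cO_2(\delta).
\end{equation}
\end{step}

Let $j \neq k$. Every point is at distance at least $\ell(\ga)/2$ from $a_j$ or from $a_k$, so \eqref{decay} gives $\min (n_j, n_k) \leq C \delta$. Thus $n_j n_k \leq C \delta (n_j + n_k)$, which is both $\cO(\delta)$ and $\cO_2(\delta)$. Together with \eqref{offdiag}, this proves the first estimate:
$$\bar f_j f_j' + \frac12 m_j n_j = \bar f_j r_j - \frac12 \sum_{k \neq j} m_{jk} \bar f_j f_k = \cO_2(\delta).$$
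Now let $h := m_j - \tau_j$. Subtracting the equation for $\tau_j$ in \eqref{soliton} from \eqref{riccati}, we get
$$h' + \frac{m_j + \tau_j}{2} \, h = \cO(\delta).$$
Since $h$ has mean zero on $I_j$, it vanishes at some $x_0 \in I_j$, and then $h'(x_0) = \cO(\delta)$. Outside $I_j$, both $m_j$ and $\tau_j$ have the sign of $x - a_j$, and $|\tau_j| \geq \nu \tanh(\nu/2)$. So Lemma \ref{lem:ode} with $p = \infty$ gives $h = \cO(\delta)$. Finally, $h' = n_j - \eta_j$ satisfies
$$h'' + \tau_j h' = n_j' + \tau_j n_j = 2 \Re \big( \bar f_j f_j' + \tfrac12 m_j n_j \big) - h n_j = \cO_2(\delta),$$
and Lemma \ref{lem:ode} with $p = 2$ gives $h' = \cO_2(\delta)$.

\begin{step}
Proof of {\rm (ii)}.
\end{step}

The last two bounds in (ii) follow at once from the third and the first estimates in \eqref{close}. Since $\cS \leq \eps^2$, we also have
$$\eta = \sum_j \eta_j + \cO_2(\delta), \qquad q' = \frac12 \sum_j f_j^2 + \cO_2(\eps).$$
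In particular $\| \eta \| + \| q' \| \leq C$. Every interval of length one therefore contains a point where $|q| \leq C$, and $q$ varies by at most $C$ on it. Hence $q = \cO(1)$.

The definition of $e_j$ reads $q \bar f_j = - f_j' + \frac{i}{2} c_j f_j - i e_j$. We multiply by $\bar f_j$, take the complex conjugate, and use \eqref{close} and \eqref{soliton}:
$$\bar q f_j^2 = \frac{m_j - i c_j}{2} \, n_j + \cO_2(\delta) = \frac{\tau_j - i c_j}{2} \, \eta_j + \cO_2(\delta) = - \frac{\eta_j'}{2} + i (1 - \eta_j) v_j + \cO_2(\delta).$$
Consequently,
$$- \frac{\eta'}{2} + i (1 - \eta) v = 2 \bar q q' = \sum_j \Big( - \frac{\eta_j'}{2} + i (1 - \eta_j) v_j \Big) + \cO_2(\delta).$$
The real part shows that $\| \eta - \sum_j \eta_j \|_{H^1} \leq C \delta$. So Lemma \ref{lem:sum} applies, and $1 - \eta \geq \kappa$. The imaginary part, together with the same lemma and \eqref{sj}, gives
$$(1 - \eta) \Big( v - \sum_j v_j \Big) = \sum_j (\eta - \eta_j) v_j + \cO_2(\delta) = \cO_2(\delta).$$
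Thus $\| (\eta, v) - R_\ga \|_X \leq C \delta$.
\end{proof}

\section{Dynamical properties}
\label{sec:dynamic}

\subsection{The Lax pair}

Let $\Psi$ be as in Proposition \ref{prop:flow}. Write $\partial := \partial_x$, and let $K$ be the operator $f \mapsto q \bar f$, so that $\cL = i (\partial + K)$. The second operator of the Lax pair \cite{Lax, ZS} (see \cite{KL} for its matrix form) is
$$B := i \Big( 2 \partial^2 + A + \frac{\eta}{2} \Big), \qquad A := \partial K + K \partial.$$
Since $i K$ is symmetric for $\langle \cdot, \cdot \rangle$ and $i A = \partial (i K) + (i K) \partial$, the operator $B$ is skew-symmetric. For completeness we check the Lax equation.

\begin{lemma}
\label{lem:lax}
We have $\partial_t \cL = B \cL - \cL B$ as operators from $H^2$ to $H^{- 1}$.
\end{lemma}

\begin{proof}
Both $K$ and $A$ anticommute with $i$. Hence
\begin{align*}
B \cL - \cL B & = (\partial - K) \Big( 2 \partial^2 + A + \frac{\eta}{2} \Big) - \Big( 2 \partial^2 - A + \frac{\eta}{2} \Big) (\partial + K)\\
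& = \big( \partial A + A \partial - 2 K \partial^2 - 2 \partial^2 K - \eta K \big) + \Big( A K - K A + \frac{\eta'}{2} \Big).
\end{align*}
The second bracket vanishes, because $A K - K A = [\partial, K^2] = (|q|^2)' = - \eta'/2$. The first one equals $- [\partial, [\partial, K]] - \eta K$, which is the operator $f \mapsto - (q'' + \eta q) \bar f$. By \eqref{GP}, this is $f \mapsto i (\partial_t q) \bar f = (\partial_t \cL) f$.
\end{proof}

\subsection{Transport of adapted families}

We quote the following standard result; see \cite{Kato} and \cite[Chapter 5, Theorem 4.8]{Pazy}. The case of a real Hilbert space follows by complexification.

\begin{theorem*}[Kato]
Let $B(t)$, $0 \leq t < T$, be skew-adjoint operators on a Hilbert space $H$ with a common domain $D$, endowed with the graph norm of $B(0)$. Assume that $t \mapsto B(t) u$ is of class $\cC^1$ for each $u \in D$. Then, for each datum in $D$, the equation $\partial_t u = B(t) u$ has a unique solution in $\cC^0([0, T), D) \cap \cC^1([0, T), H)$.
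\end{theorem*}

\begin{proof}[Proof of Proposition \ref{prop:flow}]
The operator $B(t) - 2 i \partial^2$ is skew-symmetric and of first order, and its coefficients are of class $\cC^1$ in time with values in $L^\infty(\R)$. By the Kato-Rellich theorem, $B(t)$ is skew-adjoint with domain $H^2(\R, \C)$. Kato's theorem therefore provides solutions of
$$\partial_t f_j = B f_j, \qquad f_j(0) = f_j^0.$$
By skew-symmetry, the matrix $G$ is constant. By Lemma \ref{lem:lax}, each of the functions $g = \cL f_j$ and $g = e_j$ solves $\partial_t g = B g$ in $\cC^0([0, T), H^1) \cap \cC^1([0, T), H^{- 1})$. Hence $\frac{d}{dt} \| g \|^2 = 2 \langle B g, g \rangle_{H^{-1}, H^1} = 0$. The energy is conserved as well, so $\cS(\Psi, f)$ is constant by \eqref{identity}. Thus $f(t)$ is $\eps$-adapted to $\Psi(t)$ for all $t$.

Finally,
$$\partial_t |f_j|^2 = 2 \Re (\bar f_j B f_j) = 2 \partial_x \Re \big( 2 i \bar f_j f_j' + i q \bar f_j^2 \big).$$
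Since $m_j(x) = \int_{- \infty}^x |f_j|^2 - \nu_j$, we obtain
$$\partial_t m_j = 2 \Re \big( 2 i \bar f_j f_j' + i q \bar f_j^2 \big) = 2 \Re (\bar f_j \cL f_j) - 2 \Im (\bar f_j f_j').$$
Substituting $\cL f_j = e_j - \frac{c_j}{2} f_j$ gives \eqref{transport}.
\end{proof}

\end{document}
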